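\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\wt{\operatorname{wt}}
\newcommand\sgn{\operatorname{sgn}}

\title{Concurrence of moments and Schr\"oder paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A short proof is given of the theorem of Kim and Stanton on the concurrence of
  type $R_I$ moments and orthogonal polynomial moments. The theorem is reduced
  to computing the weight of a single family of paths. The reduction is also
  carried out without signs, by exchanging peaks and valleys. This yields a
  combinatorial proof of the equality of two continued fractions for $q$-Lommel
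  polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Stieltjes \cite{Stieltjes} studied moment sequences through continued fractions
of the form
\begin{equation}
  \label{eq:S}
  \cfrac{1}{1-\cfrac{\Lambda_1z}{1-\cfrac{\Lambda_2z}{1-\cdots}}}.
\end{equation}
The Taylor coefficients of \eqref{eq:S} are the even moments of a symmetric
sequence of orthogonal polynomials. Kim and Stanton \cite[Theorem~7.2]{KS}
determined the $\Lambda_k$ when these moments are also the moments of type $R_I$
polynomials with recurrence coefficients $a_k$ and $b_k$. Each product
$\Lambda_1\cdots\Lambda_m$ is then a quotient of generating functions $f_n$ for
non-intersecting Schr\"oder paths.

Their proof contracts \eqref{eq:S} in two ways, by the two odd-even tricks, and
applies the product formula for Hankel determinants to each contraction. Both
determinants are then expanded by the Lindstr\"om--Gessel--Viennot lemma, and a
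bijection converts the second kind of path family to the first. A determinant
evaluation \cite[Theorem~6.15]{KSR1} settles the case $a_k=b_k=1$.

Our aim is a simpler proof. The point is that $f_n$ depends only on the moments,
so it may be computed from any weights having those moments. The hypothesis
supplies such weights, and they vanish on all horizontal steps. Only one family
of paths is left, and its weight gives the formula for even $m$. The formula for
odd $m$ and the case $a_k=b_k=1$ are instances of that formula. We need no
odd-even trick, no Hankel product formula, no second kind of family, and no
quoted evaluation. We never divide, so the weights may lie in any commutative
ring.

The tools have a long history. Tail swapping is due to Lindstr\"om
\cite{Lindstrom} and Gessel and Viennot \cite{GV}. Viennot
\cite{ViennotLN,ViennotQD} evaluated Hankel determinants of moments by finding a
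unique non-intersecting family, and we use his idea. Non-intersecting Schr\"oder
paths were applied to the Aztec diamond by Eu and Fu \cite{EuFu} and, with
general weights, by Kamioka \cite{Kamioka}. Brualdi and Kirkland \cite{BK}
counted its tilings using a continued fraction for the Schr\"oder numbers. Our
exchange of peaks and valleys is a lattice path form of the domino shuffling of
Elkies, Kuperberg, Larsen, and Propp \cite{EKLP}, see Remark~\ref{rem:shuffle}.

Section~\ref{sec:paths} contains the definitions. The theorem is stated and
completely proved in Section~\ref{sec:concurrence}, see Theorem~\ref{thm:main}.
The remaining sections are supplementary. In Section~\ref{sec:peaks} we show that
tail swapping can be avoided too, see Theorem~\ref{thm:lift}. We apply this to
the $q$-Lommel moments in Section~\ref{sec:lommel}, and close with two questions
in Section~\ref{sec:open}.

\section{Moments and Schr\"oder paths}
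\label{sec:paths}

In this section we fix the notation. Let $a=\{a_k\}_{k\ge0}$,
$b=\{b_k\}_{k\ge0}$, and $\Lambda=\{\Lambda_k\}_{k\ge0}$ be sequences in a
commutative ring. Put $\delta a=\{a_{k+1}\}_{k\ge0}$ and
$\delta^{-1}a=\{a_{k-1}\}_{k\ge0}$, with $a_{-1}$ arbitrary.

\begin{defn}
  Let $F(a,b)$ be the formal power series in $z$ given by the continued fraction
  obtained by iterating
  \begin{equation}
    \label{eq:F}
    F(a,b)=\frac{1}{1-b_0z-a_1zF(\delta a,\delta b)}.
  \end{equation}
\end{defn}

Thus \eqref{eq:S} is $F(\Lambda,0)$. As in \cite{KS}, write
$\mu_n(\{0\},\{\Lambda_k\})$ for the moments of the orthogonal polynomials
$p_{n+1}=xp_n-\Lambda_np_{n-1}$, and $\mu_n(\{b_k\},\{a_k\},\{0\})$ for those of
the type $R_I$ polynomials $r_{n+1}=(x-b_n)r_n-a_nxr_{n-1}$. Their standard
generating functions, see \cite{ViennotLN} and \cite[Corollary~3.7]{KSR1}, are
\[
  \sum_{n\ge0}\mu_{2n}(\{0\},\{\Lambda_k\})z^n=F(\Lambda,0),\qquad
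  \sum_{n\ge0}\mu_n(\{b_k\},\{a_k\},\{0\})z^n=F(a,b).
\]
For arbitrary sequences these formulas define the moments. They serve only to
translate the hypothesis of the theorem.

\begin{defn}
  A \emph{Schr\"oder path} has its vertices in
  $\{(x,y)\in\mathbb Z^2: y\ge0,\ x+y\text{ even}\}$, has both endpoints on the
  $x$-axis, and uses the steps
  \[
    U=(1,1),\qquad H=(2,0),\qquad D=(1,-1).
  \]
  When they start at height $k$ these steps have weights $1$, $b_k$, and $a_k$,
  respectively. The \emph{weight} of a path, or of a tuple of paths, is the
  product of the weights of all its steps. A \emph{Dyck path} is a Schr\"oder
  path with no step $H$.
\end{defn}

These are the paths of \cite{KS} after the change of coordinates
$(x,y)\mapsto(2x-y,y)$. A nonempty path is uniquely $HP$ or $UP'DP$, where $P$ is
a Schr\"oder path and $P'$ is a Schr\"oder path raised by one unit. This
decomposition gives the recursion \eqref{eq:F}, as in Flajolet \cite{Flajolet}.
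So the coefficient of $z^j$ in $F(a,b)$ is the total weight of the paths from
$(0,0)$ to $(2j,0)$.

Paths are \emph{non-intersecting} if no two have a vertex in common. Each path is
the graph of a continuous function, and two distinct steps can meet only at a
common endpoint. Hence non-intersecting paths are disjoint as curves.

\begin{defn}
  An \emph{$n$-family} is a tuple $(P_0,\dots,P_n)$ of non-intersecting
  Schr\"oder paths with $P_k$ going from $(-2k,0)$ to $(2k,0)$. Let $f_n(a,b)$ be
  the total weight of all $n$-families.
\end{defn}

For example, $P_0$ is a point and $P_1$ is $UUDD$ or $UHD$, so $f_0(a,b)=1$ and
$f_1(a,b)=a_1(a_2+b_1)$.

\section{Concurrence of moments}
\label{sec:concurrence}

In this section we prove the theorem of Kim and Stanton. We state it with the
denominators cleared. Their quotients follow whenever they are defined.

\begin{thm}[{\cite[Theorem~7.2]{KS}}]
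  \label{thm:main}
  Assume that $\mu_{2n}(\{0\},\{\Lambda_k\})=\mu_n(\{b_k\},\{a_k\},\{0\})$ for
  all $n\ge0$, that is, $F(\Lambda,0)=F(a,b)$. Then for $n\ge1$,
  \begin{align}
    \label{eq:even}
    f_n(a,b)&=\Lambda_1\Lambda_2\cdots\Lambda_{2n}\,f_{n-1}(a,b),\\
    \label{eq:odd}
    f_n(\delta^{-1}a,\delta^{-1}b)
    &=a_0\Lambda_1\Lambda_2\cdots\Lambda_{2n-1}\,
      f_{n-1}(\delta^{-1}a,\delta^{-1}b).
  \end{align}
  For the constant weights $a_k=b_k=1$ we have
  \begin{equation}
    \label{eq:two}
    f_n(\{1\},\{1\})=2^{\binom{n+1}{2}}.
  \end{equation}
\end{thm}

We need one lemma. Its proof is the usual tail swap.

\begin{lem}
  \label{lem:inv}
  The value $f_n(a,b)$ depends only on the series $F(a,b)$.
\end{lem}

\begin{proof}
  Let $F(a,b)=\sum_j m_jz^j$. Consider all tuples $(P_0,\dots,P_n)$ with $P_i$
  going from $(-2i,0)$ to $(2\sigma(i),0)$ for some permutation $\sigma$ of
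  $\{0,\dots,n\}$. With the sign $\sgn(\sigma)$ attached, their total weight is
  $\sum_\sigma\sgn(\sigma)\prod_i m_{i+\sigma(i)}$, which depends only on
  $F(a,b)$.

  In an intersecting tuple take the lexicographically least shared vertex $v$,
  and the two paths of least index through $v$. Swapping their parts after $v$ is
  an involution which keeps the weight and reverses the sign. So the intersecting
  tuples cancel. If $i<j$ and $\sigma(i)>\sigma(j)$, then $P_j$ is weakly above
  $P_i$ at $x=-2i$ and weakly below it at $x=2\sigma(j)$, so the two paths meet.
  The remaining tuples are therefore exactly the $n$-families, and the total is
  $f_n(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:inv},
  \begin{equation}
    \label{eq:key}
    f_n(a,b)=f_n(\Lambda,0),\qquad n\ge0.
  \end{equation}
  Only Dyck paths contribute to the right side, and the only $n$-family of Dyck
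  paths is $P_k=U^{2k}D^{2k}$, $0\le k\le n$. Indeed, if $P_{k-1}$ passes through
  $(0,2k-2)$, then the height of $P_k$ at $x=0$ is even and greater than $2k-2$.
  Since $P_k$ has only $2k$ steps on each side of $x=0$, it is $U^{2k}D^{2k}$.
  The outermost path $U^{2n}D^{2n}$ has weight $\Lambda_1\cdots\Lambda_{2n}$,
  which proves \eqref{eq:even}.

  No $n$-family has a step $H$ on the $x$-axis, because such a step would join
  endpoints of two different paths. So \eqref{eq:odd} does not involve $b_{-1}$,
  and we may take $b_{-1}=0$. We may also take $\Lambda_0=a_0$, as $\Lambda_0$
  plays no role in the theorem. Then \eqref{eq:F} gives
  \[
    F(\delta^{-1}a,\delta^{-1}b)=\frac{1}{1-a_0zF(a,b)}
    =\frac{1}{1-\Lambda_0zF(\Lambda,0)}=F(\delta^{-1}\Lambda,0).
  \]
  Thus \eqref{eq:even} holds for $\delta^{-1}a$, $\delta^{-1}b$,
  $\delta^{-1}\Lambda$, and this is \eqref{eq:odd}.

  Finally let $S=F(\{1\},\{1\})$. By \eqref{eq:F} we have $S(1-z-zS)=1$.
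  Subtracting $zS$ gives $S(1-zS-2z)=1-zS$, or
  \[
    S=\cfrac{1}{1-\cfrac{2z}{1-zS}}.
  \]
  By iteration $S=F(\Lambda,0)$ with
  $(\Lambda_1,\Lambda_2,\dots)=(2,1,2,1,\dots)$. Now \eqref{eq:even} reads
  $f_n=2^nf_{n-1}$, and \eqref{eq:two} follows.
\end{proof}

\begin{remark}
  Putting one more level in front of the continued fraction is the generating
  function counterpart of the path raising of Eu and Fu \cite{EuFu}, which is
  used in \cite{KS}. The expansion of $S$ with coefficients $2,1,2,1,\dots$ is
  classical.
\end{remark}

\section{Peaks and valleys}
\label{sec:peaks}

In this section we derive \eqref{eq:key} again, with no signs and no
determinants. The argument also constructs $\Lambda$. The weights now lie in a
field.

\begin{defn}
  Suppose that $a_k\ne0$ and $a_k+b_{k-1}\ne0$ for $k\ge1$. Put $t_0=1$ and
  $t_k=1+b_{k-1}/a_k$ for $k\ge1$. The \emph{lift} of $(a,b)$ is the pair
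  $(a',b')$ with $a'_0=a_0$, $b'_0=0$, and
  \[
    a'_k=a_k\frac{t_k}{t_{k-1}},\qquad b'_k=a'_k(t_{k-1}-1),\qquad k\ge1.
  \]
\end{defn}

Note that $b'_0=b'_1=0$, so the lift clears the horizontal steps from the two
lowest levels.

\begin{thm}
  \label{thm:lift}
  The lift satisfies $F(a,b)=F(a',b')$ and $f_n(a,b)=f_n(a',b')$ for all $n\ge0$.
\end{thm}

\begin{proof}
  Fix the endpoints of finitely many paths, and let $W(a,b)$ be the total weight
  of the non-intersecting tuples with these endpoints. Both claims are cases of
  $W(a,b)=W(a',b')$, the first with a single path.

  A \emph{peak} is the middle vertex of a factor $UD$, and a \emph{valley} is the
  middle vertex of a factor $DU$. Call a tuple $Q$ of Dyck paths with the fixed
  endpoints \emph{touching} if every vertex common to two paths is a peak of one
  and a valley of the other. Call such a vertex a \emph{contact}. Write
  $t(v)=t_h$ for a vertex $v$ of height $h$, and $\wt_a(Q)$ for the weight of $Q$
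  with respect to $a$.

  Replace each $H$ by $UD$ in a non-intersecting tuple $P$. We claim that the
  result $Q$ is touching. A vertex $v$ common to $Q_i$ and $Q_j$ must be a new
  peak of one of them, say $Q_i$. Both points $v+(\pm1,-1)$ then lie on $P_i$. If
  a step of $Q_j$ joined $v$ to one of these points, that point would not be a
  peak of $Q_j$, so it would lie on $P_j$ as well, which is impossible. Since $v$
  is above the axis, it is not an endpoint of $Q_j$. Hence it is a valley of
  $Q_j$.

  Conversely, flattening a factor $UD$ to $H$ removes just its peak from the
  path. So the tuples $P$ that give a touching $Q$ arise by flattening all peaks
  at contacts and any set of the other peaks. Flattening a peak of height $h$
  multiplies the weight by $b_{h-1}/a_h=t_h-1$. Thus a peak contributes the
  factor $t_h-1$ if it is at a contact, and $t_h$ otherwise:
  \begin{equation}
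    \label{eq:peaks}
    W(a,b)=\sum_{Q\text{ touching}}\wt_a(Q)
    \prod_{\text{peaks }v}t(v)\prod_{\text{contacts }v}\frac{t(v)-1}{t(v)}.
  \end{equation}

  In $W(a',b')$ we may discard the tuples with an $H$ at height $0$ or $1$. In
  the others replace each $H$ by $DU$. The new vertices are again above the axis,
  so the same argument applies upside down. Flattening a valley of height $h\ge1$
  multiplies the weight by $b'_{h+1}/a'_{h+1}=t_h-1$. A valley of height $0$ is
  not a contact, is not flattened, and contributes $1=t_0$. Therefore
  \begin{equation}
    \label{eq:valleys}
    W(a',b')=\sum_{Q\text{ touching}}\wt_{a'}(Q)
    \prod_{\text{valleys }v}t(v)\prod_{\text{contacts }v}\frac{t(v)-1}{t(v)}.
  \end{equation}

  A maximal run of steps $D$ goes from a peak $u$ to a vertex $v$ which is a
  valley or the end of the path. Along this run the ratios
  $a'_k/a_k=t_k/t_{k-1}$ multiply to $t(u)/t(v)$, and $t(v)=1$ at the end of a
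  path. So \eqref{eq:peaks} and \eqref{eq:valleys} agree term by term.
\end{proof}

\begin{cor}
  \label{cor:limit}
  Let the $a_k$ and $b_k$ be indeterminates over $\mathbb Q$. Under repeated
  lifting each entry of $(a,b)$ is eventually constant. The limit has the form
  $(L,0)$, and $F(a,b)=F(L,0)$ and $f_n(a,b)=f_n(L,0)$ for all $n\ge0$.
\end{cor}

\begin{proof}
  Since $t_k-1=b_{k-1}/a_k$, the lift involves no subtraction, and all its
  iterates are defined. If $b_0=\dots=b_{2m-1}=0$, then $t_0=\dots=t_{2m}=1$. The
  lift then fixes $a_1,\dots,a_{2m}$ and has $b'_0=\dots=b'_{2m+1}=0$. This gives
  the limit $(L,0)$. Each $f_n$ and each coefficient of $F$ involves only
  finitely many weights, so Theorem~\ref{thm:lift} passes to the limit.
\end{proof}

To recover \eqref{eq:key}, take sequences in a field with $F(a,b)=F(\Lambda,0)$
and with $\Lambda_k\ne0$ for $k\ge1$, as orthogonality requires. The coefficient
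of $z^k$ in $F(L,0)$ is $L_1\cdots L_k$ plus an integer polynomial in
$L_1,\dots,L_{k-1}$. By induction on $k$, the rational function $L_k$ is defined
at the given $(a,b)$ and has the value $\Lambda_k$ there. So
Corollary~\ref{cor:limit} specializes to \eqref{eq:key}.

\begin{remark}
  \label{rem:shuffle}
  Roblet and Viennot \cite{RV} interpreted continued fractions of the form
  \eqref{eq:F} by Dyck paths with weighted peaks. Summing in two ways over one
  set of intermediate objects is the idea of the alternating sign matrix proof of
  the Aztec diamond theorem in \cite{EKLP}. Fendler and Grieser \cite{FG}
  simplified that proof and identified it with domino shuffling. For shuffling
  with general weights see Propp \cite{Propp} and Chhita and Duits \cite{CD}.
  Theorem~\ref{thm:lift} is a version of this idea for paths with arbitrary
  endpoints on the axis, so it treats $F$ and $f_n$ together.
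\end{remark}

\section{Moments of $q$-Lommel polynomials}
\label{sec:lommel}

In this section we apply the lift to the main example of concurrence in
\cite{KS}. Kim and Stanton obtained it from Heine's fraction and the
$q$-N\"orlund fraction, and asked for a combinatorial proof
\cite[Problem~8.5]{KS}. The proof below uses only the grouping of weighted paths
in Theorem~\ref{thm:lift}, for a single path.

\begin{thm}[{\cite[Theorem~5.12]{KS}}]
  \label{thm:lommel}
  For indeterminates $\alpha,c,q$, we have $F(a,b)=F(\Lambda,0)$, where
  \begin{gather*}
    a_k=\frac{(\alpha q^k-1)cq^{k-1}}{(1-cq^{k-1})(1-cq^k)},\qquad
    b_k=\frac{\alpha q^k}{1-cq^k},\\
    \Lambda_{2k}=\frac{(\alpha q^k-1)cq^{2k-1}}{(1-cq^{2k-1})(1-cq^{2k})},\qquad
    \Lambda_{2k+1}=\frac{(\alpha-cq^k)q^k}{(1-cq^{2k})(1-cq^{2k+1})}.
  \end{gather*}
\end{thm}

\begin{proof}
  For $k\ge1$ we have
  \[
    t_k-1=\frac{\alpha(1-cq^k)}{c(\alpha q^k-1)},\qquad
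    t_k=\frac{\alpha-c}{c(\alpha q^k-1)}.
  \]
  Hence $a'_1=\Lambda_1$, and for $k\ge2$,
  \[
    a'_k=\frac{(\alpha q^{k-1}-1)cq^{k-1}}{(1-cq^{k-1})(1-cq^k)},\qquad
    b'_k=\frac{\alpha q^{k-1}}{1-cq^k}.
  \]
  So $a'_2=\Lambda_2$, and $(\delta^2a',\delta^2b')$ is $(a,b)$ with $(\alpha,c)$
  replaced by $(\alpha q,cq^2)$. Write $T(\alpha,c)=F(a,b)$. By
  Theorem~\ref{thm:lift} and \eqref{eq:F},
  \[
    T(\alpha,c)=\cfrac{1}{1-\cfrac{\Lambda_1z}{1-\Lambda_2z\,T(\alpha q,cq^2)}}.
  \]
  The same replacement sends $\Lambda_k$ to $\Lambda_{k+2}$, so iteration gives
  $T(\alpha,c)=F(\Lambda,0)$.
\end{proof}

Replacing $z$ by $z/\alpha$ and letting $\alpha\to\infty$ gives
\cite[Theorem~4.14]{KS}, the concurrence of moments for the type $R_I$ and the
even-odd $q$-Lommel polynomials.

\section{Open problems}
\label{sec:open}

General type $R_I$ moments $\mu_n(\{b_k\},\{a_k\},\{\lambda_k\})$ count
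Motzkin--Schr\"oder paths \cite{KSR1}. Two such paths can cross without sharing a
vertex, so our arguments do not apply to them as they stand.

\begin{problem}
  Is there an analogue of Theorem~\ref{thm:lift} for Motzkin--Schr\"oder paths?
\end{problem}

\begin{problem}
  The weights in Theorem~\ref{thm:lommel} are reproduced by the lift, two levels
  higher and with shifted parameters. Which other families of weights, rational
  in $q^k$, have this property?
\end{problem}

\end{document}
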